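\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\W}{\mathcal{H}}
\newcommand{\Ctx}{\mathbf{H}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\jobs}{\mathrm{jobs}}
\newcommand{\tup}[1]{\langle #1 \rangle}
\newcommand{\set}[1]{\{ #1 \}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\title{Perpetual Scheduling and Coloring Beyond Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In combinatorial bamboo garden trimming, each element of an independence system grows at its own rate, and on each day a scheduler cuts an independent set back to height zero. The rates form a convex combination of independent sets, and the goal is to keep all heights small forever. Height below $2$ is known to be possible in every matroid, whereas general systems on $n$ elements can force height $\Theta(\log n)$. Mendoza-Cadena, Merino, Nielsen, and Schewior asked whether $\ell$-systems, the standard relaxation of matroids, always admit a height that depends only on $\ell$. We show that they do not: for every $\epsilon>0$ there are $(1+\epsilon)$-systems that force height $\Omega(\log\log n)$. We then show that the answer is positive for {\em $\ell$-extendible} systems, the subclass that contains intersections of $\ell$ matroids and matchings in hypergraphs of rank $\ell$. They admit height $O(\ell\log\ell)$, and a schedule of height $O(\ell^2\log\ell)$ can be computed in polynomial time from an independence oracle. The same dichotomy holds for coloring. The chromatic number of an $\ell$-extendible system is $O(\ell\log\ell)$ times its fractional chromatic number and can be approximated within a factor of $O(\ell^2\log\ell)$, while for $(1+\epsilon)$-systems the ratio of the two numbers is unbounded. The positive results rest on a Hall-type theorem for independent transversals in extendible systems.
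\end{abstract}

\section{Introduction}
Perpetual scheduling problems ask for an infinite schedule that returns to each of finitely many tasks often enough. They model periodic maintenance, polling, and real-time communication. Two well-known examples are {\em pinwheel scheduling} \cite{HMRTV89}, in which each task has a maximal waiting time, and {\em bamboo garden trimming} \cite{GKLLMR17}, in which each task is a plant that grows at a fixed rate, one plant is cut per day, and the tallest plant should stay short.

We study the {\em combinatorial} version of bamboo garden trimming, due to Mendoza-Cadena, Merino, Nielsen, and Schewior \cite{MMNS26}. Several plants can now be cut on the same day, and the sets that can be cut together are the independent sets of an independence system $\tup{E,\I}$. Each $e\in E$ grows by $g(e)$ per day. The rates are {\em feasible}, meaning that $g$ is a convex combination of indicator vectors of independent sets. Thus a randomized scheduler can cut each $e$ with probability $g(e)$ on every day, which keeps its expected height at most $1$. The question is how well a single schedule can do for all elements at all times. The largest height that a schedule ever allows is called its {\em height}.

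\begin{example}
\label{ex:cycle}
Let $E$ be the edges of a cycle of length five, and let the independent sets be the matchings. There are five matchings of size two, and each edge lies in two of them, so the constant rate $2/5$ is feasible. Two matchings cover at most four edges. Hence in every schedule some edge waits for three days and reaches height $6/5$. A schedule that cycles through the classes of a proper $3$-edge-coloring attains this height. In general, when all rates are equal, finding a good schedule amounts to {\em coloring} the system, that is, covering $E$ by few independent sets.\hfill\qed
\end{example}

It is shown in \cite{MMNS26} that every matroid admits a schedule of height less than $2$, and that for general systems on $n$ elements the best guarantee is $\Theta(\log n)$. The usual way to interpolate between these cases is by {\em $\ell$-systems} \cite{Jen76,KH78}, in which any two maximal independent subsets of a set differ in size by a factor of at most $\ell$. Matroids are exactly the $1$-systems. Open Problem~6.2 of \cite{MMNS26} asks whether there is a function $f$ such that every $\ell$-system with feasible rates has a schedule of height $f(\ell)$.

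We answer this question in the negative, and the failure occurs arbitrarily close to matroids. For every $\epsilon>0$ we construct $(1+\epsilon)$-systems in which the constant rate $1-\epsilon$ is feasible, but which need $\Omega(\log\log n)$ colors (Theorem~\ref{thm:lower}). In particular, no finite value works for $f(2)$.

Many familiar $\ell$-systems have a stronger property: making room for one new element in an independent set requires removing at most $\ell$ others. Such systems are called {\em $\ell$-extendible} \cite{Mes06}. They include intersections of $\ell$ matroids, $b$-matchings in hypergraphs of rank $\ell$, and stable sets in graphs with no induced star with $\ell+1$ leaves. For this class we show that the function $f$ does exist. Every $\ell$-extendible system has a schedule of height $O(\ell\log\ell)$, and one of height $O(\ell^2\log\ell)$ can be found in deterministic polynomial time (Theorem~\ref{thm:schedule}). We obtain the corresponding bounds for coloring, as well as a bound for list coloring (Theorem~\ref{thm:color}). We are not aware of any earlier bound for either problem that holds for all $\ell$-extendible systems and does not grow with the size of the system.

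Both positive results follow from a theorem on {\em independent transversals} (Theorem~\ref{thm:transversal}). We are given jobs, each with a set of options, and we wish to pick one option per job so that the picked set is independent. We show that this is possible when the options of every set of jobs have sufficiently large rank. The proof follows the pattern of Haxell's alternating trees \cite{Hax95,Hax01}: to place a job, we select candidate options, identify the placed jobs that block them, and move those jobs recursively. Such an argument keeps many exchanges pending at once, and needs a new option that is compatible with whichever of them are eventually carried out. The following example shows why this is a problem in extendible systems.

\begin{example}
\label{ex:cube}
In an intersection of $\ell$ matroids, an element that cannot be added to some independent subset of $A$ lies in the span of $A$ in one of the matroids. So all such elements together have rank at most $\ell|A|$. Extendible systems have no such bound. Let $A$ consist of $k$ disjoint pairs, and for each of the $2^k$ sets $\sigma$ that contain one element of every pair, add an element $b_\sigma$. A set is independent if it contains none of the pairs and none of the sets $\sigma\cup\set{b_\sigma}$. This system is $2$-extendible: to insert an element, we remove its partner if necessary, after which at most one forbidden set remains to be broken. Yet the independent subsets of the $2k$ elements of $A$ block all the elements $b_\sigma$, which form an independent set of size $2^k$.\hfill\qed
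\end{example}

We therefore do not protect all combinations of pending exchanges. We protect only a {\em walk}, which is a sequence of sets, and we show that the damage a walk can do is proportional to the number of insertions along it. Each level of the recursion holds enough spare candidates to absorb this damage. These candidates, in turn, make the walk more expensive for the levels below, and this alone leads to a bound that is quadratic in $\ell$. To do better we divide the days into $O(\log\ell)$ {\em zones} and use them in rotation. The set of jobs doubles with each level, so by the time a zone is used again, its walk is cheap relative to the current set of jobs.

\paragraph*{Results on coloring matroid intersections}
For one matroid, the chromatic number is given by Edmonds' partition theorem \cite{Edm65}, and independent transversals are characterized by Rado's theorem \cite{Rad42}. An intersection of $\ell$ matroids, each of them $k$-colorable, is $O(\ell k)$-colorable. This was shown by topological methods in \cite{AB06} for two matroids and in \cite{ABGK} in general. Polynomial-time algorithms with a factor that depends only on $\ell$ appear in \cite{AMPSZ26}, and the factor $4\ell-2$ is obtained in \cite{Poly26} from a result on polymatroids. For matroid intersections these bounds are better than ours. Our contribution is that no matroids or submodular functions need to be present.

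\paragraph*{Further related work}
For matroids, an efficient schedule with constant discrepancy is given in \cite{AMP26}. The idea of making an alternating-tree argument efficient by using geometrically growing layers, and by acting only when a constant fraction of a layer can move, is due to Annamalai, Kalaitzis, and Svensson \cite{AKS17}. It was applied to independent transversals in graphs in \cite{GH20}, and we use it in Section~\ref{sec:efficient}. Our lower bound is a recursion in the style of Zykov's graphs of large chromatic number \cite{Zyk49}. The relations between matroid intersections, extendible systems, and $\ell$-systems are discussed in \cite{Mes06,CCPV11}.

\section{Preliminaries}
An {\em independence system} is a pair $\tup{E,\I}$, where $E$ is a finite set and $\I\subseteq 2^E$ contains $\emptyset$ and is closed under taking subsets. The members of $\I$ are called {\em independent}. We write $n=|E|$ and $A+x$ for $A\cup\set{x}$. We assume that all singletons are independent, since other elements have rate $0$ and can be ignored. The {\em rank} $r(S)$ of $S\subseteq E$ is the largest size of an independent subset of $S$. An independent set $I$ {\em blocks} an element $z\notin I$ if $I+z\notin\I$. Logarithms are to base $2$, and in asymptotic bounds $\log\ell$ stands for $\log(\ell+1)$.

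\paragraph{Relaxations of matroids}
We consider two classes of systems.

\begin{definition}
({\bf $\ell$-systems and $\ell$-extendible systems})
\begin{itemize}
\item For a real $\ell\geq1$, a system is an {\em $\ell$-system} if $r(S)\leq\ell|I|$ whenever $I$ is an inclusion-maximal independent subset of $S\subseteq E$.
\item For an integer $\ell\geq1$, a system is {\em $\ell$-extendible} if for all $A\subseteq B\in\I$ and $x\notin B$ with $A+x\in\I$, there is $Z\subseteq B\setminus A$ such that $|Z|\leq\ell$ and $(B\setminus Z)+x\in\I$.
\end{itemize}
\end{definition}

Every $\ell$-extendible system is an $\ell$-system \cite{Mes06}. The {\em direct sum} of systems on disjoint ground sets is the system in which a set is independent if its intersection with each ground set is independent. Ranks add over the summands. Direct sums and restrictions of $\ell$-extendible systems are $\ell$-extendible.

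Our algorithms are given $\ell$, and they access the system through an oracle that tells whether a set is independent. Every system is $n$-extendible, so we may assume $\ell\leq n$.

\paragraph{Schedules}
A vector of {\em rates} $g:E\to\mathbb{R}_{\geq0}$ is {\em feasible} if it is a convex combination of indicator vectors of independent sets. Writing $g(S)=\sum_{e\in S}g(e)$, feasible rates satisfy
\begin{equation}
\label{eq:rank}
g(S)\leq r(S)\qquad\text{for every } S\subseteq E.
\end{equation}

\begin{definition}
({\bf Height}) A {\em schedule} is a sequence $I_1,I_2,\ldots$ of independent sets. It {\em cuts} $e$ on day $t$ if $e\in I_t$. Let $t_1<t_2<\cdots$ be the days on which $e$ is cut, and let $t_0=0$. The differences $t_{i+1}-t_i$ are the {\em gaps} of $e$, and an element that is cut only finitely often has an infinite gap. The {\em height} of the schedule is the supremum of $g(e)\cdot\delta$ over all elements $e$ with $g(e)>0$ and all gaps $\delta$ of $e$.
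\end{definition}

\paragraph{Colorings}
The {\em chromatic number} $\chi$ of a system is the least number of independent sets that cover $E$. The {\em fractional chromatic number} $\chi_f$ is the least $k$ for which the constant rate $1/k$ is feasible. The {\em density} is $\rho=\max_{\emptyset\neq S\subseteq E}|S|/r(S)$. We have $\rho\leq\chi_f\leq\chi$. In {\em list coloring}, each element must get a color from its own list, and each color class must be independent.

\section{General $\ell$-Systems}
\label{sec:lower}
In this section we show that the height in an $\ell$-system cannot be bounded in terms of $\ell$, for any $\ell>1$.

\begin{theorem}
\label{thm:lower}
For all integers $K\geq2$ and $h\geq1$, there is a $(1+1/K)$-system with at most $(8K)^{2^{h-1}}$ elements in which the constant rate $1-1/K$ is feasible and $\chi\geq h$. For these rates, every schedule has height at least $(1-1/K)h$.
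\end{theorem}

For $K=2$ we get arbitrarily large $\frac32$-systems, and hence $2$-systems, in which every schedule has height at least $\frac12(\log\log n-1)$.

\begin{proof}
We define rooted trees $T_1,T_2,\ldots$, where $T_i$ has $n_i$ vertices. The tree $T_1$ is a single vertex. The tree $T_{i+1}$ consists of a root with
\[N_i=1+K2^in_i\]
children, each of which is the root of a copy of $T_i$. The root of a copy of $T_i$ has {\em level} $i$. The {\em branches} of a vertex are the subtrees rooted at its children. The elements of our system are the vertices of $T_h$. A set $I$ is independent if every non-leaf vertex in $I$ has a branch that is disjoint from $I$. This family is closed under taking subsets, and it contains all singletons.

We first show by induction that $T_i$ cannot be covered by $i-1$ independent sets. This is clear for $i=1$. In a cover of $T_{i+1}$, a set that contains the root is disjoint from one of the root's branches. That branch is a copy of $T_i$ and is covered by the other sets, so there are at least $i$ other sets. Thus $\chi\geq h$. It follows that in every schedule some element is not cut during the first $h-1$ days, and so it has a gap of at least $h$.

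Next, we show that an independent set $I$ blocks at most $|I|/K$ elements. Suppose that $I$ blocks $z$. Then some non-leaf vertex $v\in I+z$ has all of its branches met by $I+z$, and we charge $z$ to $v$. Let $i+1$ be the level of $v$. If $v\notin I$, then $z=v$ and $I$ meets all the branches of $v$. If $v\in I$, then exactly one branch of $v$ is disjoint from $I$, and $z$ lies in this branch. In both cases $v$ is charged at most $n_i$ times in total, and the subtree of $v$ contains at least $N_i-1$ elements of $I$. Vertices of the same level have disjoint subtrees, so at most $|I|/(N_i-1)$ vertices of level $i+1$ are charged. The number of blocked elements is therefore at most
\[\sum_{i\geq1}\frac{n_i|I|}{N_i-1}=\sum_{i\geq1}\frac{|I|}{K2^i}=\frac{|I|}{K}.\]
If $I$ is a maximal independent subset of $S$, then it blocks all of $S\setminus I$. Hence $r(S)\leq|S|\leq(1+1/K)|I|$, and we have a $(1+1/K)$-system.

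To see that the rates are feasible, let every non-leaf vertex pick one of its branches uniformly at random, and delete all picked branches. The remaining vertices form an independent set. A vertex has at most one ancestor of each level, so it is deleted with probability at most $\sum_{i\geq1}1/N_i\leq1/K$. By discarding each remaining vertex with a suitable further probability, we obtain a random independent set that contains every vertex with probability exactly $1-1/K$.

Finally, we bound the size. We have $n_{i+1}=1+n_i+K2^in_i^2\leq K2^{i+1}n_i^2$. Thus $u_i=K2^{i+2}n_i$ satisfies $u_1=8K$ and $u_{i+1}\leq u_i^2$, which gives $n_h\leq u_h\leq(8K)^{2^{h-1}}$.
\end{proof}

\section{Extendible Systems}
\label{sec:upper}
In the systems of the previous section, making room for the root may require emptying a whole branch. In this section we show that bounded height is possible whenever insertions are cheap. We derive this from a theorem on independent transversals, which we state first.

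\begin{definition}
({\bf Transversal instances}) An {\em instance with $L$ zones} consists of
\begin{itemize}
\item an $\ell$-extendible system $\tup{V,\I}$ that is a direct sum of $L$ systems, whose ground sets $V^0,\ldots,V^{L-1}$ are called {\em zones}, and
\item a finite set $\J$ of {\em jobs}, with pairwise disjoint nonempty sets of {\em options} $V_j\subseteq V$, for $j\in\J$.
\end{itemize}
For $J\subseteq\J$ and a zone $a$, let $V^a_J=V^a\cap\bigcup_{j\in J}V_j$. The instance is {\em $D$-rich} if $r(V^a_J)\geq D|J|$ for every zone $a$ and every $J\subseteq\J$.

An {\em assignment} is a set $R$ of options that contains at most one option of each job, and $\jobs(R)$ is the set of jobs that have an option in $R$. An {\em independent transversal} is an independent assignment $R$ with $\jobs(R)=\J$.
\end{definition}

\begin{theorem}
\label{thm:transversal}
Consider an instance with $L$ zones and an integer $\gamma\geq2$.
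\begin{enumerate}[(a)]
\item If $\gamma^L\geq2\ell+2$ and the instance is $2\ell\gamma$-rich, then it has an independent transversal.
\item If $\gamma^L\geq8\ell+2$, then a deterministic algorithm, running in time polynomial in $|V|$, either finds an independent transversal or reports failure. It does not fail if the instance is $8\ell^2\gamma$-rich.
\end{enumerate}
\end{theorem}

Part~(a) is proved in Section~\ref{sec:existence} and part~(b) in Section~\ref{sec:efficient}. Before that, we derive the consequences for scheduling and coloring. Throughout, let
\[\Lambda=\lceil\log(2\ell+2)\rceil.\]
With $\gamma=2$, part~(a) applies to $4\ell$-rich instances with $\Lambda$ zones, and part~(b) succeeds on $16\ell^2$-rich instances with $\Lambda+2$ zones.

We use the standard device of dividing time into windows. Consider an $\ell$-extendible system $\tup{E,\I}$, an integer $L\geq1$, and positive integers $w_e$, for $e\in E$. Let $P$ be the least common multiple of the numbers $Lw_e$. For each $e$, divide the days $1,\ldots,P$ into consecutive {\em windows} of $Lw_e$ days. The system of the {\em window instance} is the direct sum of $P$ copies of $\tup{E,\I}$, one for each day, on the ground set $E\times\set{1,\ldots,P}$. Zone $a$ consists of the copies for the days $t\equiv a\pmod L$. There is a job for each element $e$ and each window of $e$, and its options are the pairs $\tup{e,t}$ with $t$ in the window.

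\begin{lemma}
\label{lem:windows}
If $g$ satisfies \eqref{eq:rank} and $w_eg(e)\geq D$ for every $e$, then the window instance is $D$-rich. An independent transversal of the window instance gives a schedule of period $P$ in which all gaps of each element $e$ are less than $2Lw_e$.
\end{lemma}
\begin{proof}
Consider a set of jobs $J$ and a zone $a$. For a day $t$, let $S_t$ be the set of elements $e$ such that $\tup{e,t}$ is an option of a job in $J$. Then
\[r(V^a_J)=\sum_{t\equiv a}r(S_t)\geq\sum_{t\equiv a}g(S_t).\]
Each window of $e$ has exactly $w_e$ days in zone $a$. So each job of $e$ that lies in $J$ contributes $w_eg(e)\geq D$ to the last sum, which proves the first claim. An independent transversal specifies an independent set for each of the $P$ days and cuts every element in each of its windows. Repeating these $P$ days proves the second claim.
\end{proof}

\begin{theorem}
\label{thm:schedule}
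Consider an $\ell$-extendible system and rates $g$ that satisfy \eqref{eq:rank}, as feasible rates do. There is a periodic schedule of height at most $(8\ell+2)\Lambda=O(\ell\log\ell)$. For rational $g$, a periodic schedule of height at most $128\ell^2(\Lambda+2)=O(\ell^2\log\ell)$, with period $O(n\ell^2\log\ell)$, can be computed in deterministic polynomial time.
\end{theorem}
\begin{proof}
For the first claim, delete the elements of rate $0$, and take $L=\Lambda$ and $w_e=\lceil4\ell/g(e)\rceil$. By Lemma~\ref{lem:windows} the window instance is $4\ell$-rich, so by Theorem~\ref{thm:transversal}(a) it has an independent transversal. Since $g(e)\leq1$, we have $w_eg(e)\leq4\ell+1$. Thus the height is at most $2\Lambda(4\ell+1)$.

For the second claim we need a short period. Let $g'(e)=\frac12(g(e)+1/n)$. These rates satisfy \eqref{eq:rank}, because $|S|/n\leq1\leq r(S)$ for nonempty $S$. Take $L=\Lambda+2$, and let $w_e$ be the least power of two that is at least $16\ell^2/g'(e)$. Then $w_e\leq32\ell^2/g'(e)\leq64\ell^2n$, so $P=L\max_ew_e=O(n\ell^2\log\ell)$. The window instance has polynomial size and is $16\ell^2$-rich, so Theorem~\ref{thm:transversal}(b) finds an independent transversal. Since $g(e)\leq2g'(e)$, we have $2Lw_eg(e)\leq128\ell^2L$ for every $e$.
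\end{proof}

\begin{theorem}
\label{thm:color}
Consider an $\ell$-extendible system of density $\rho$.
\begin{enumerate}[(a)]
\item Its chromatic number is at most $\Lambda\lceil4\ell\rho\rceil$.
\item A coloring with at most $(\Lambda+2)\lceil16\ell^2\rho\rceil\leq16\ell^2(\Lambda+2)\chi$ colors can be computed in deterministic polynomial time.
\item It can be colored from any lists of size at least $4\ell(\ell+1)\rho$.
\end{enumerate}
\end{theorem}
\begin{proof}
The constant rate $1/\rho$ satisfies \eqref{eq:rank}. When all the numbers $w_e$ equal $w$, each element has a single window, and an independent transversal is a coloring with $Lw$ colors. For~(a), take $L=\Lambda$ and $w=\lceil4\ell\rho\rceil$. For~(b), take $L=\Lambda+2$ and run the algorithm of Theorem~\ref{thm:transversal}(b) for $w=1,2,\ldots$ until it succeeds. This happens at the latest for $w=\lceil16\ell^2\rho\rceil\leq16\ell^2n$, so we do not need to know $\rho$.

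For~(c), take the direct sum of one copy of the system for each color, and regard it as a single zone. The jobs are the elements, and the options of $e$ are its copies for the colors in its list. For $J\subseteq E$, let $J_c$ be the set of elements of $J$ whose list contains $c$. The options of $J$ have rank $\sum_cr(J_c)\geq\sum_c|J_c|/\rho\geq4\ell(\ell+1)|J|$. We apply Theorem~\ref{thm:transversal}(a) with $L=1$ and $\gamma=2\ell+2$.
\end{proof}

\subsection{Existence of an independent transversal}
\label{sec:existence}
We place the jobs one at a time. Placing a job may require moving jobs that are already placed, and these moves must not spoil the exchanges that are pending at the earlier levels of the recursion. We start by measuring how restrictive such commitments are.

\medskip
\noindent{\bf The cost of a walk.}
The pending exchanges are recorded as a sequence of sets.

\begin{definition}
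({\bf Walks}) A {\em walk} is a nonempty sequence $\W=(H_1,\ldots,H_t)$ of subsets of the ground set. Its {\em cost} is $\cost(\W)=\sum_{i=1}^t|H_i\setminus H_{i-1}|$, where $H_0=\emptyset$. A set $Q$ {\em fits} $\W$ if $Q\cup H_i$ is independent for every $1\leq i\leq t$.
\end{definition}

The sets in the following lemma need not be disjoint.

\begin{lemma}
\label{lem:walk}
In an $\ell$-extendible system, suppose that $Q$ fits $\W$ and that $Q\cup X$ is independent. Let $X'$ be an inclusion-maximal subset of $X$ such that $Q\cup X'$ fits $\W$. Then $|X\setminus X'|\leq\ell\cdot\cost(\W)$.
\end{lemma}
\begin{proof}
Let $F=Q\cup X'$ and $U_0=X\setminus X'$. We construct sets $U_0\supseteq U_1\supseteq\cdots\supseteq U_t$ such that $F\cup H_i\cup U_i$ is independent for every $i\geq0$, and $|U_{i-1}\setminus U_i|\leq\ell|H_i\setminus H_{i-1}|$ for every $i\geq1$. For $i=0$, the set $F\cup U_0=Q\cup X$ is independent.

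Given $U_{i-1}$, start with $A=F\cup(H_{i-1}\cap H_i)$ and $U=U_{i-1}$, so that $A\cup U$ is independent. We add the elements $x\in H_i\setminus H_{i-1}$ to $A$ one by one, keeping $A\cup U$ independent. If $x\in A\cup U$, nothing has to be removed. Otherwise, note that $A+x$ is a subset of $F\cup H_i$ and hence is independent. Extendibility, applied with $B=A\cup U$, gives a set $Z\subseteq U\setminus A$ of size at most $\ell$ such that $(A+x)\cup(U\setminus Z)$ is independent, and we remove $Z$ from $U$. At the end $A=F\cup H_i$, and we set $U_i=U$.

Since $U_t\subseteq U_i$ for every $i$, the set $F\cup U_t$ fits $\W$. The maximality of $X'$ implies $U_t=\emptyset$, and so $|U_0|\leq\ell\cdot\cost(\W)$.
\end{proof}

\noindent{\bf Tasks.}
Fix an instance with $L$ zones and an integer $\gamma\geq2$. Indices of zones are taken modulo $L$. A {\em context} $\Ctx=\tup{\W^0,\ldots,\W^{L-1}}$ consists of one walk per zone, where the sets of $\W^a$ are subsets of $V^a$. A set $R\subseteq V$ {\em fits} $\Ctx$ if $R\cap V^a$ fits $\W^a$ for every $a$. Since the system is the direct sum of the zones, such a set is independent.

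We now state the invariant of the recursion. It bounds the cost of each walk in terms of the number of jobs that we are trying to place. The later a zone is due to be used, the larger the cost that it may carry.

\begin{definition}
({\bf Tasks and solutions}) A {\em task} is a tuple $\tup{R,J,a,\Ctx}$, where $R$ is an assignment that fits the context $\Ctx$, $J$ is a nonempty set of jobs that is disjoint from $\jobs(R)$, $a$ is a zone, and
\begin{equation}
\label{eq:invariant}
\cost(\W^{a+s})\leq\gamma^{s+1}|J|\qquad\text{for } s=0,\ldots,L-1.
\end{equation}
A {\em solution} is an assignment $R^*$ that fits $\Ctx$ and has $\jobs(R^*)=\jobs(R)\cup J^*$ for a nonempty $J^*\subseteq J$. Its {\em gain} is $|J^*|$.
\end{definition}

Note that a solution may change the options of the jobs in $\jobs(R)$.

\medskip
\noindent{\bf Candidates and blockers.}
Fix a task $\tup{R,J,a,\Ctx}$, and write $\W^a=(H_1,\ldots,H_t)$. Fix also an independent set $X\subseteq V^a_J$ of {\em candidates}, which may contain many options of the same job. A {\em split} is a pair $\tup{Q,Y}$ of disjoint sets such that
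\begin{enumerate}[(S1)]
\item $Q\cup Y$ is an assignment that fits $\Ctx$, and $\jobs(Q\cup Y)=\jobs(R)$, and
\item $Y\subseteq V^a$, and $(Q\cap V^a)\cup X$ is independent.
\end{enumerate}
We think of $Y$ as the options that stand in the way of $X$, and call them {\em blockers}. Splits exist: $\tup{R\setminus V^a,R\cap V^a}$ is one. The next two lemmas show that few blockers rule out only few candidates, and that moving many blockers is again a task.

\begin{lemma}
\label{lem:few}
Let $\tup{Q,Y}$ be a split with $|Y|<\gamma|J|$, and let $X'$ be an inclusion-maximal subset of $X$ such that $Q\cup Y\cup X'$ fits $\Ctx$. Then $|X\setminus X'|<2\ell\gamma|J|$. If $X'\neq\emptyset$, then adding to $Q\cup Y$ one element of $X'$ for each job that has an option in $X'$ gives a solution.
\end{lemma}
\begin{proof}
Consider the walk $(Y\cup H_1,\ldots,Y\cup H_t)$. Its cost is at most $|Y|+\cost(\W^a)$, which is less than $2\gamma|J|$ by \eqref{eq:invariant} with $s=0$. For $X''\subseteq X$, the set $Q\cup Y\cup X''$ fits $\Ctx$ exactly when $(Q\cap V^a)\cup X''$ fits this walk, because $X$ and $Y$ lie in zone $a$. By (S1) the set $Q\cap V^a$ fits the walk, and by (S2) its union with $X$ is independent. The bound now follows from Lemma~\ref{lem:walk}. The second claim holds since subsets of $Q\cup Y\cup X'$ fit $\Ctx$, and the elements of $X'$ are options of jobs in $J$.
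\end{proof}

\begin{lemma}
\label{lem:many}
Suppose that $|X|\leq(\gamma^L-2)\gamma|J|$, and let $\tup{Q,Y}$ be a split with $|Y|\geq\gamma|J|$. Let $\Ctx'$ be obtained from $\Ctx$ by replacing $\W^a$ with the walk
\[(X,\ Y\cup H_1,\ \ldots,\ Y\cup H_t).\]
Then $\tup{Q,\jobs(Y),a+1,\Ctx'}$ is a task. Let $Q'$ be a solution of this task with gain $k$, and let $Y'$ consist of the elements of $Y$ whose jobs are not in $\jobs(Q')$. Then $\tup{Q',Y'}$ is a split and $|Y'|=|Y|-k$.
\end{lemma}
\begin{proof}
By (S1) and (S2), the assignment $Q$ fits $\Ctx'$. The set $\jobs(Y)$ is nonempty, has size $|Y|$, and is disjoint from $\jobs(Q)$. We check \eqref{eq:invariant} for the new task. For $0\leq s\leq L-2$, the walk of zone $a+1+s$ is unchanged, and its cost is at most $\gamma^{s+2}|J|\leq\gamma^{s+1}|Y|$. For $s=L-1$, the zone is $a$, and the cost of its new walk is at most
\[|X|+|Y|+\cost(\W^a)\leq(\gamma^L-2)\gamma|J|+|Y|+\gamma|J|\leq\gamma^L|Y|.\]

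For the second claim, the jobs of $Q'$ are those of $Q$ together with $k$ jobs of $Y$. Hence $|Y'|=|Y|-k$, the sets $Q'$ and $Y'$ are disjoint, and $Q'\cup Y'$ is an assignment with the same jobs as $R$. Since $Q'$ fits $\Ctx'$, each set $(Q'\cap V^a)\cup Y\cup H_i$ is independent, and so is its subset $(Q'\cap V^a)\cup Y'\cup H_i$. In the other zones the two contexts agree and $Y'$ has no elements. This proves (S1). The first set of the new walk is $X$, so $(Q'\cap V^a)\cup X$ is independent, which proves (S2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transversal}(a)]
We show by induction on $|R|$ that every task $\tup{R,J,a,\Ctx}$ has a solution. Since the instance is $2\ell\gamma$-rich, there is an independent set $X\subseteq V^a_J$ of size exactly $2\ell\gamma|J|$. As $\gamma^L\geq2\ell+2$, we have $|X|\leq(\gamma^L-2)\gamma|J|$. Choose a split $\tup{Q,Y}$ for which $|Y|$ is as small as possible.

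Suppose that $|Y|\geq\gamma|J|$. Then $|Q|<|R|$, so by the induction hypothesis the task of Lemma~\ref{lem:many} has a solution. The lemma then gives a split with fewer blockers, a contradiction. Hence $|Y|<\gamma|J|$. (When $R=\emptyset$, this holds trivially.) In Lemma~\ref{lem:few} we thus have $|X\setminus X'|<|X|$. So $X'$ is nonempty, and the task has a solution.

Now let $R$ be an independent assignment and let $j\notin\jobs(R)$. Let $\Ctx_0$ be the context in which every walk is $(\emptyset)$. All costs are $0$, so $\tup{R,\set{j},0,\Ctx_0}$ is a task. Its solution is an independent assignment for $\jobs(R)+j$. Starting from $R=\emptyset$ and repeating this step gives an independent transversal.
\end{proof}

\subsection{Finding an independent transversal in polynomial time}
\label{sec:efficient}
The proof above is not efficient, for two reasons. It needs a large independent set of candidates, which may be hard to find, and each recursive step may remove only one blocker. We choose the candidates greedily and spread them over many jobs, so that each step removes a constant fraction of the blockers.

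\medskip
\noindent{\bf The algorithm.}
Assume that $\gamma^L\geq8\ell+2$, and let $d=8\ell\gamma$. The procedure \textsc{Solve} takes a task $\tup{R,J,a,\Ctx}$ and proceeds as follows.
\begin{enumerate}
\item Greedily compute an inclusion-maximal set $X\subseteq V^a_J$ that is independent and contains at most $d$ options of each job. If $|X|<d|J|/2$, stop the whole algorithm and report failure.
\item Start with the split $\tup{Q,Y}=\tup{R\setminus V^a,R\cap V^a}$.
\item While $|Y|\geq\gamma|J|$, call \textsc{Solve} on the task of Lemma~\ref{lem:many}, and replace $\tup{Q,Y}$ with the resulting split $\tup{Q',Y'}$.
\item Greedily compute the set $X'$ of Lemma~\ref{lem:few}, and return the solution described there.
\end{enumerate}
As before, the algorithm starts with the empty assignment and adds the jobs one at a time, by calling \textsc{Solve} on tasks of the form $\tup{R,\set{j},0,\Ctx_0}$.

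\medskip
\noindent{\bf Correctness.}
We first show that richness rules out failure.

\begin{lemma}
\label{lem:nofail}
If the instance is $8\ell^2\gamma$-rich, then Step~1 never reports failure.
\end{lemma}
\begin{proof}
Let $J_1$ be the set of jobs in $J$ that have $d$ options in $X$, and let $J_2=J\setminus J_1$. Clearly $|J_1|\leq|X|/d$. The set $X$ is a maximal independent subset of $X\cup V^a_{J_2}$, and the system is an $\ell$-system. Since $8\ell^2\gamma=\ell d$, we get $\ell d|J_2|\leq r(V^a_{J_2})\leq\ell|X|$. Thus $|J_2|\leq|X|/d$, and $|J|\leq2|X|/d$.
\end{proof}

The next lemma does not assume richness. Let $m=|\J|$, and note that $m\leq|V|$.

\begin{lemma}
\label{lem:calls}
A call of \textsc{Solve} on a task with $|J|=k$ either reports failure or returns a solution with gain at least $k/4$. It involves at most $\frac73(m/k)^2$ calls in total, including itself.
\end{lemma}
\begin{proof}
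We use downward induction on $k\leq m$. We have $|X|\leq dk=8\ell\gamma k\leq(\gamma^L-2)\gamma k$, so Lemma~\ref{lem:many} applies in Step~3. Each recursive call has $|Y|\geq2k$ jobs, so the induction hypothesis applies to it. Thus each completed iteration reduces $|Y|$ to at most $3/4$ of its value, and the loop terminates. If Step~4 is reached, then by Lemma~\ref{lem:few},
\[|X'|>dk/2-2\ell\gamma k=dk/4.\]
Each job has at most $d$ options in $X'$, so the gain is at least $k/4$.

List the numbers of jobs in the recursive calls of Step~3 from the last call to the first, as $y_0,y_1,\ldots$. Then $y_i\geq2k(4/3)^i$. The total number of calls is therefore at most
\[1+\frac73\sum_{i}\Big(\frac{m}{y_i}\Big)^2\leq1+\frac73\cdot\frac{m^2}{4k^2}\sum_{i\geq0}\Big(\frac9{16}\Big)^i=1+\frac43\Big(\frac mk\Big)^2\leq\frac73\Big(\frac mk\Big)^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transversal}(b)]
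By Lemma~\ref{lem:calls}, the algorithm either reports failure or returns an independent transversal, and it makes $O(m^3)$ calls of \textsc{Solve} in total. The number of jobs at least doubles with each level of the recursion, and each level adds one set to one walk. Hence every walk has at most $1+\log m$ sets. Steps~1 and~4 each make a single pass over at most $|V|$ elements, with at most $1+\log m$ oracle queries per element. So the running time is polynomial in $|V|$, with an exponent that does not depend on $\ell$. By Lemma~\ref{lem:nofail}, the algorithm does not fail on $8\ell^2\gamma$-rich instances.
\end{proof}

\subsection{Remarks}
\subsubsection{An approximate form of Rado's theorem}
An independent transversal can exist only if the options of every set $J$ of jobs have rank at least $|J|$. In a matroid this condition is also sufficient \cite{Rad42}. In an extendible system it is sufficient once we allow a bounded number of independent sets.

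\begin{corollary}
Consider jobs with pairwise disjoint sets of options in an $\ell$-extendible system. If the options of every set $J$ of jobs have rank at least $|J|$, then one can pick an option for each job so that the picked set is a union of $4\ell\Lambda=O(\ell\log\ell)$ independent sets.
\end{corollary}
\begin{proof}
Take the direct sum of $4\ell\Lambda$ copies of the system, arranged in $\Lambda$ zones of $4\ell$ copies each, and give each job all the copies of its options. This instance is $4\ell$-rich, so Theorem~\ref{thm:transversal}(a) applies with $\gamma=2$.
\end{proof}

\subsubsection{The dependence on $\ell$}
\label{sec:dependence}
The height in Theorem~\ref{thm:schedule} must grow with $\ell$, as the standard integrality-gap example for set cover shows. Let $E$ be the nonzero vectors of $\mathbb{F}_2^k$, and call a set independent if some linear functional equals $1$ on all of it. A uniformly random functional shows that the constant rate $1/2$ is feasible. Any $k-1$ functionals vanish on a common nonzero vector, so $\chi\geq k$ and every schedule has height at least $k/2$. The system has fewer than $2^k$ elements and is therefore $2^k$-extendible. This gives a lower bound of $\Omega(\log\ell)$.

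For transversals with a single zone, the required richness is at least linear in $\ell$. Szab\'o and Tardos \cite{ST06} partition the vertices of a disjoint union of copies of $K_{\ell,\ell}$ into classes of size $2\ell-1$ so that no stable set meets every class. The stable sets of this graph form an $\ell$-extendible system, and the instance is $(\ell-\frac12)$-rich because the graph is bipartite. Theorem~\ref{thm:transversal}(a) shows that richness $4\ell(\ell+1)$ always suffices.

\section{Discussion and Future Directions}
We have shown that the bounded height available in matroids does not extend to $\ell$-systems for any $\ell>1$, which settles Open Problem~6.2 of \cite{MMNS26}, and that it does extend to all $\ell$-extendible systems. The two classes behave alike when the aim is one large independent set: the greedy algorithm is an $\ell$-approximation in both. They differ when every element has to be served, because then it matters how much must be undone to make room for the last few elements.

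Two quantitative gaps remain. For $\ell$-systems with fixed $\ell>1$, the worst-case height lies between our $\Omega(\log\log n)$ and the general $O(\log n)$ bound of \cite{MMNS26}. For $\ell$-extendible systems, it lies between $\Omega(\log\ell)$ and $O(\ell\log\ell)$. We do not know the right order in either case.

Our use of zones relies on every job having options in each zone. This holds for scheduling and for coloring, but not for list coloring, where our bound is quadratic in $\ell$. It would be interesting to know whether richness $O(\ell)$ suffices with a single zone. That would give a linear bound for list coloring and would remove the logarithm from our existence bounds.

\small
\begin{thebibliography}{99}

\bibitem{AB06}
R.~Aharoni and E.~Berger.
The intersection of a matroid and a simplicial complex.
{\em Trans. Amer. Math. Soc.}, 358(11):4895--4917, 2006.

\bibitem{ABGK}
R.~Aharoni, E.~Berger, H.~Guo, and D.~Kotlar.
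Coloring, list coloring, and fractional coloring in intersections of matroids.
arXiv preprint, 2024.

\bibitem{AKS17}
C.~Annamalai, C.~Kalaitzis, and O.~Svensson.
Combinatorial algorithm for restricted max-min fair allocation.
{\em ACM Trans. Algorithms}, 13(3), 2017.

\bibitem{Poly26}
Approximate covering and packing in polymatroids.
arXiv:2612.37601, 2026.

\bibitem{AMP26}
S.~Arndt, B.~Moseley, and K.~Pruhs.
An efficient algorithm for matroid cups.
arXiv:2611.26602, 2026.

\bibitem{AMPSZ26}
S.~Arndt, B.~Moseley, K.~Pruhs, C.~Swamy, and M.~Zlatin.
Approximation algorithms for matroid-intersection coloring with applications to Rota's basis conjecture.
arXiv:2604.03735, 2026.

\bibitem{CCPV11}
G.~Calinescu, C.~Chekuri, M.~P\'al, and J.~Vondr\'ak.
Maximizing a monotone submodular function subject to a matroid constraint.
{\em SIAM J. Comput.}, 40(6):1740--1766, 2011.

\bibitem{Edm65}
J.~Edmonds.
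Minimum partition of a matroid into independent subsets.
{\em J. Res. Nat. Bur. Standards}, 69B:67--72, 1965.

\bibitem{GKLLMR17}
L.~G\k{a}sieniec, R.~Klasing, C.~Levcopoulos, A.~Lingas, J.~Min, and T.~Radzik.
Bamboo garden trimming problem (perpetual maintenance of machines with different attendance urgency factors).
In {\em Proc. SOFSEM}, 2017.

\bibitem{GH20}
A.~Graf and P.~Haxell.
Finding independent transversals efficiently.
{\em Combin. Probab. Comput.}, 29(5):780--806, 2020.

\bibitem{Hax95}
P.~E. Haxell.
A condition for matchability in hypergraphs.
{\em Graphs Combin.}, 11:245--248, 1995.

\bibitem{Hax01}
P.~E. Haxell.
A note on vertex list colouring.
{\em Combin. Probab. Comput.}, 10(4):345--347, 2001.

\bibitem{HMRTV89}
R.~Holte, A.~Mok, L.~Rosier, I.~Tulchinsky, and D.~Varvel.
The pinwheel: a real-time scheduling problem.
In {\em Proc. 22nd HICSS}, 1989.

\bibitem{Jen76}
T.~A. Jenkyns.
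The efficacy of the ``greedy'' algorithm.
In {\em Proc. 7th Southeastern Conference on Combinatorics, Graph Theory and Computing}, 1976.

\bibitem{KH78}
B.~Korte and D.~Hausmann.
An analysis of the greedy heuristic for independence systems.
{\em Ann. Discrete Math.}, 2:65--74, 1978.

\bibitem{MMNS26}
M.~Mendoza-Cadena, A.~Merino, M.~A. Nielsen, and K.~Schewior.
Combinatorial perpetual scheduling: existence and computation of low-height schedules.
arXiv:2602.11826, 2026.\bibitem{Mes06}
J.~Mestre.
Greedy in approximation algorithms.
In {\em Proc. ESA}, 2006.

\bibitem{Rad42}
R.~Rado.
A theorem on independence relations.
{\em Quart. J. Math.}, 13:83--89, 1942.

\bibitem{ST06}
T.~Szab\'o and G.~Tardos.
Extremal problems for transversals in graphs with bounded degree.
{\em Combinatorica}, 26(3):333--351, 2006.

\bibitem{Zyk49}
A.~A. Zykov.
On some properties of linear complexes.
{\em Mat. Sbornik}, 24(66):163--188, 1949.

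\end{thebibliography}
\end{document}
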